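# Rigidity of the Hawking mass for locally isoperimetric spheres in three-manifolds and spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a locally isoperimetric sphere with zero Hawking mass in a three-manifold of nonnegative scalar curvature is round. The same holds in the hyperbolic setting, and in spacetimes satisfying the dominant energy condition. No symmetry, near-roundness or curvature sign hypothesis is needed. For spheres that are only assumed stable, we prove rigidity whenever the Gauss curvature is at least $-4\pi/|\Sigma|$. The main tool is a comparison theorem for the mean field equation $\Delta u=\lambda(1-e^u)$ on $S^2$. It implies that for $2<\lambda\le L+2$ a solution is determined by its spherical harmonics of degrees $2,\dots,L$.

## 1. Introduction

### 1.1 Setting

Throughout, $\Sigma$ is a smooth embedded two-sphere with induced metric $h$, Gauss curvature $K$ and area $|\Sigma|$. We treat two settings together.

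* **(R)** $\Sigma$ lies in the interior of a Riemannian three-manifold with scalar curvature $R\ge 2\Lambda$. It has constant mean curvature $H$ with respect to a unit normal $\nu$.
* **(L)** $\Sigma$ is a spacelike surface in a four-dimensional spacetime satisfying the dominant energy condition. Its mean curvature vector $\vec H$ is spacelike of constant length $H>0$. As in [PD], $\vec H$ points in the direction of increasing area. We put $\nu=\vec H/H$ and $\Lambda=0$.

In both settings the geodesics $\exp_x(s\nu(x))$, $|s|<\varepsilon$, sweep out a Riemannian three-manifold $N$, the *collar* of $\Sigma$. For small $\varphi\in C^\infty(\Sigma)$ let
$$\Sigma_\varphi=\{\exp_x(\varphi(x)\nu(x)):x\in\Sigma\},$$
and let $\mathcal V(\varphi)$ be the signed volume in $N$ between $\Sigma$ and $\Sigma_\varphi$. A smooth family $\varphi_t$, $|t|<t_0$, is *admissible* if $\varphi_0=0$ and $\mathcal V(\varphi_t)=0$. We call $\Sigma$

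* *stable* if $|\Sigma_{\varphi_t}|\ge|\Sigma|-o(t^2)$ for every admissible family;
* *stable to third order* if $|\Sigma_{\varphi_t}|\ge|\Sigma|-o(|t|^3)$ for every admissible family;
* *locally isoperimetric* if $|\Sigma_\varphi|\ge|\Sigma|$ for all $\varphi$ with $\mathcal V(\varphi)=0$ in some $C^\infty$-neighbourhood of $0$.

Each property implies the preceding one. In (R), stability is the usual volume-preserving stability. In (L), it is exactly the *variational stability* of [PD]; see Lemma 5.

Christodoulou and Yau [CY] in setting (R) with $\Lambda=0$, and Peñuela Diaz [PD] in the generality above, proved that a stable sphere satisfies $H^2\le 16\pi/|\Sigma|-\frac43\Lambda$. This says that its Hawking mass is nonnegative. We study the equality case
$$H^2=\frac{16\pi}{|\Sigma|}-\frac43\Lambda. \tag{E}$$

### 1.2 Previous results

Bartnik [B, p. 235] raised the question of rigidity for stable spheres satisfying (E). Sun [Su] reduced the Riemannian question to uniqueness for
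$$\Delta u=6(1-e^u)\quad\text{on } S^2. \tag{1}$$
Rigidity has been proved under each of the following additional hypotheses.

* $\Sigma$ is sufficiently close to round (Sun [Su]).
* $\Sigma$ has a fixed-point-free isometric involution, or $K\le 8\pi/|\Sigma|$ (Shi, Sun, Tian and Wei [SSTW]).
* Every great circle bisects the measure $e^u\,d\omega$ (Gui, Hang, Moradifam and Wang [GHMW], who also give other conditions on $u$).
* The normal derivative of $u$ vanishes somewhere on every great circle (Gui and Moradifam [GM2]).
* $\mathrm{Ric}(\nu,\nu)-\frac23\Lambda$ does not change sign on $\Sigma$ [PD, Theorem 2.4].

In setting (L), the main theorem of [PD] (Theorem 4.1 there) proves rigidity when $\mathrm{Rm}(k,\ell,\ell,k)$ does not change sign on $\Sigma$. Here $k,\ell$ are null normals with $\langle k,\ell\rangle=-2$. Theorem 4.6 there treats even symmetry and near-roundness.

Even for globally isoperimetric spheres in asymptotically flat manifolds, the rigidity theorems of [Su, SSTW] require an additional hypothesis.

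### 1.3 New results

**Theorem 1.** *In setting (R) or (L), let $\Sigma$ be a stable sphere satisfying (E), with $H\ne0$. The following are equivalent:*

* *(a) $\Sigma$ is isometric to a round sphere;*
* *(b) $\Sigma$ is stable to third order;*
* *(c) $K\ge-4\pi/|\Sigma|$ everywhere on $\Sigma$.*

*In particular, every locally isoperimetric sphere with $H\neq0$ that satisfies (E) is round. The equivalence of (a) and (c) also holds when $H=0$.*

When $\Lambda\le0$, the condition $H\neq0$ follows from (E).

**Corollary 2.** *Let $\Sigma$ satisfy (E). Assume that $\Sigma$ is locally isoperimetric, or that it is stable and $K\ge-4\pi/|\Sigma|$.*

1. *In setting (R) with $\Lambda\le 0$, suppose $\Sigma$ is the mean-convex boundary of a compact orientable domain $\Omega$. Then $\Omega$ is isometric to a geodesic ball in the simply connected space form of curvature $\Lambda/3$.*
2. *If in addition $\Lambda=0$, the ambient manifold is complete and asymptotically flat, and $\Omega$ is an isoperimetric region, then the ambient manifold is Euclidean space.*
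3. *In setting (L), every compact connected spacelike hypersurface $\Omega$ with mean-convex boundary $\Sigma$ embeds isometrically in Minkowski spacetime. The maximal globally hyperbolic development of its initial data is a standard causal diamond.*

Thus for locally isoperimetric spheres the sign, symmetry and near-roundness hypotheses of [PD, Su, SSTW] can all be deleted.

For stable spheres, condition (c) covers every sphere with $K\ge0$. It can also be read as a condition on the ambient curvature. In the equality case the Gauss equation gives (see the proofs of [PD, Theorems 2.4 and 4.1])
$$\mathrm{Ric}(\nu,\nu)-\tfrac23\Lambda=\frac{4\pi}{|\Sigma|}-K\quad\text{in (R)},\qquad \mathrm{Rm}(k,\ell,\ell,k)=|\vec H|^2-4K\quad\text{in (L)}.$$
The criterion $K\le8\pi/|\Sigma|$ of [SSTW] carries over to (L) by Lemma 6 below. So for variationally stable spheres the sign hypothesis of [PD, Theorem 4.1] can be weakened to
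$$\max_\Sigma\mathrm{Rm}(k,\ell,\ell,k)\le2|\vec H|^2\qquad\text{or}\qquad\min_\Sigma\mathrm{Rm}(k,\ell,\ell,k)\ge-|\vec H|^2 .$$
The first alternative is (c).

The analytic core of the paper is the next theorem. Let $P_j$ denote projection onto the spherical harmonics of degree $j$.

**Theorem 3.** *Let $\lambda>2$, and let $u_1\not\equiv u_2$ be smooth solutions of*
$$\Delta u=\lambda(1-e^u) \tag{2}$$
*on the unit sphere $S^2$. Let $L\ge1$ be an integer such that $P_ju_1=P_ju_2$ for $2\le j\le L$, and put $\mu=\min\frac12(e^{u_1}+e^{u_2})$. Then*
$$\lambda\bigl(1+L(1-\mu)\bigr)>(L+1)(L+2). \tag{3}$$
*In particular $\lambda>L+2$.*

The implication (b)⇒(a) uses this as follows. The third variation of area shows that $P_3u=0$. Then $u(x)$ and $u(-x)$ have the same harmonics through degree $L=4$. The value $\lambda=6$ is exactly the endpoint at which Theorem 3 still forces them to coincide, and the even case is known by [SSTW].

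**What is not proved.** We do not prove unconditional uniqueness for (1). Bartnik's question therefore remains open for spheres that are stable but whose area can be decreased at third order. By Theorem 1, any such sphere satisfying (E) with $H\ne0$ has a point where $K<-4\pi/|\Sigma|$. For the other stability notion of [PD], constant-mode stability, we show in Section 5 that unconditional rigidity is false.

### 1.4 Results used without proof

We use the uniformization theorem, Hersch's balancing lemma [He], and the following results.

**(F1)** [SSTW, Theorem 1] A solution of (1) with $u(x)=u(-x)$ vanishes identically.

**(F2)** [ST1, Theorem 1], [ST2, Theorem 3.8] Let $\Omega$ be a compact connected orientable three-manifold with $R\ge2\Lambda$, where $\Lambda\le0$. Suppose $\partial\Omega$ is a round sphere of radius $r$ with outward mean curvature $(4r^{-2}-\frac43\Lambda)^{1/2}$. Then $\Omega$ is a geodesic ball in the space form of curvature $\Lambda/3$.

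**(F3)** [Sh] Suppose a complete asymptotically flat three-manifold has $R\ge0$, and its isoperimetric profile equals the Euclidean profile at some positive volume. Then it is Euclidean space.

**(F4)** ([LY] and [MST, Theorem 4.1], as combined in the proof of [PD, Theorem 4.1].) In setting (L), if $\Sigma$ is a round sphere of radius $r$ and $|\vec H|=2/r$, then the conclusion of Corollary 2(3) holds.

## 2. The comparison theorem

The proof applies Hörmander's weighted $L^2$ argument [Hö] repeatedly to a difference of Schwarzian derivatives. A ladder of Bochner–Kodaira identities was used for a different purpose, eigenvalue comparison, by Lin, Wang and Xu [LWX].

### 2.1 Spin-weighted calculus

We use the calculus of Newman and Penrose [NP] on the unit sphere $(S^2,g_0)$. All integrals in this section are taken with respect to its area form $d\omega$.

For an oriented orthonormal frame $(e_1,e_2)$ put $m=e_1+ie_2$. A *field of spin $s$* is a smooth complex function on the frame bundle that is multiplied by $e^{is\theta}$ when $m$ is replaced by $e^{i\theta}m$. An example is $T(m,\dots,m)$ for a covariant $s$-tensor $T$.

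The covariant derivatives $D=\nabla_m$ and $\bar D=\nabla_{\bar m}$ raise and lower the spin by one. They obey the Leibniz rule and can be integrated by parts. On functions $\bar DD=\Delta$, and on fields of spin $s$ the Ricci identity reads
$$\bar DD-D\bar D=2s. \tag{4}$$
By induction, every function $v$ satisfies
$$\bar D D^{s+1}v=D^s\bigl(\Delta+s(s+1)\bigr)v. \tag{5}$$

For a smooth function $w>0$ put
$$\langle\eta,\xi\rangle_w=\int w\,\eta\bar\xi,\qquad D_w\eta=w^{-1}D(w\eta).$$
Then
$$\langle D_w\eta,\xi\rangle_w=-\langle\eta,\bar D\xi\rangle_w. \tag{6}$$
By (4), $\bar DD_w-D_w\bar D=2s+\Delta\log w$ on spin $s$. Hence every $\eta$ of spin $s$ satisfies
$$\|\bar D\eta\|_w^2=\|D_w\eta\|_w^2+\int w\,(2s+\Delta\log w)\,|\eta|^2. \tag{7}$$
Taking $w=1$ shows that $\bar D$ is injective on fields of positive spin.

### 2.2 Proof of Theorem 3

**Step 1: the Schwarzian.** For a solution $u$ of (2), define the spin-two field
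$$S(u)=D^2u-\tfrac12(Du)^2 .$$
By (5) and (2),
$$\bar DS(u)=D(\Delta u+2u)-\Delta u\,Du=\bigl(-\lambda e^u+2-\lambda+\lambda e^u\bigr)Du=-(\lambda-2)Du. \tag{8}$$
The coordinate functions satisfy $D^2x_i=0$. Pairing (8) with $Dx_i$ and integrating by parts gives $(\lambda-2)\int ux_i=0$. This is the Kazdan–Warner identity
$$P_1u=0. \tag{9}$$

**Step 2: an eigenvalue identity.** Put
$$\rho=u_1-u_2,\qquad w=e^{-(u_1+u_2)/2},\qquad q=S(u_1)-S(u_2).$$
Integrating (2) gives $\int e^{u_1}=\int e^{u_2}=4\pi$, so $\rho$ is not constant. From the definition of $S$ and from (8),
$$q=D^2\rho-\tfrac12D(u_1+u_2)\,D\rho=D_wD\rho,\qquad \bar Dq=-(\lambda-2)D\rho\not\equiv0 .$$
Thus $-D_w\bar Dq=(\lambda-2)q$, and (6) yields
$$\|\bar Dq\|_w^2=(\lambda-2)\|q\|_w^2. \tag{10}$$
The weight satisfies
$$\Delta\log w=\lambda\Bigl(\frac{e^{u_1}+e^{u_2}}2-1\Bigr)\ge-\lambda(1-\mu). \tag{11}$$

Equality in (11) cannot hold on a nonempty open set. Indeed, solutions of (2) are real analytic, so $e^{u_1}+e^{u_2}$ would then be constant, hence equal to its mean value $2$. Then $u_1+u_2$ would be harmonic, hence constant. The functions $e^{u_1},e^{u_2}$ would have constant sum and product, so both would be constant. This is impossible because $\rho$ is not constant.

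**Step 3: antiderivatives of $q$.** Let $\mathcal H$ be the space of smooth functions $v$ with $P_jv=0$ for $0\le j\le L$. By the hypothesis and (9), $\rho_0=\rho-P_0\rho$ lies in $\mathcal H$. The operators $\Delta+s(s+1)$, $1\le s\le L$, are invertible on $\mathcal H$. Define
$$v_1=-(\lambda-2)\rho_0,\qquad v_{s+1}=\bigl(\Delta+s(s+1)\bigr)^{-1}v_s\quad(1\le s\le L),$$
and put $\chi_s=D^sv_s$, a field of spin $s$. By (5),
$$\bar D\chi_{s+1}=\chi_s\qquad(1\le s\le L).$$
Since $\chi_1=\bar Dq\not\equiv0$, none of the $\chi_s$ vanishes identically. Since $\bar D$ is injective on spin two, $\chi_2=q$.

**Step 4: the ladder.** Put
$$r_s=\frac{\|\chi_{s-1}\|_w^2}{\|\chi_s\|_w^2}\quad(2\le s\le L+1),\qquad r_{L+2}=0 .$$
By (10), $r_2=\lambda-2$. For $2\le s\le L$, (6) gives
$$\|\chi_s\|_w^2=\langle\chi_s,\bar D\chi_{s+1}\rangle_w=-\langle D_w\chi_s,\chi_{s+1}\rangle_w\le\|D_w\chi_s\|_w\,\|\chi_{s+1}\|_w .$$
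Therefore $\|D_w\chi_s\|_w^2\ge r_{s+1}\|\chi_s\|_w^2$. This also holds trivially for $s=L+1$.

Apply (7) to $\chi_s$ and use (11), which is strict on a dense open set. We obtain
$$r_s>r_{s+1}+2s-\lambda(1-\mu)\qquad(2\le s\le L+1).$$
Summing these $L$ inequalities gives
$$\lambda-2>(L+1)(L+2)-2-L\lambda(1-\mu),$$
which is (3). Since $\mu>0$, it follows that $\lambda>L+2$. ∎

*Remark.* Take $L=1$ and $u_2=0$, so that $\mu>\frac12$. Then (3) shows that (2) has no nonzero solution for $2<\lambda\le4$. This recovers the sharp uniqueness theorem of Gui and Moradifam [GM1] without the sphere covering inequality.

### 2.3 Consequences for equation (1)

**Corollary 4.** *A solution $u$ of (1) vanishes identically if $P_3u=0$, or if $e^{u(x)}+e^{u(-x)}\ge1$ for all $x$.*

*Proof.* The function $u^*(x)=u(-x)$ also solves (1), and $P_ju^*=(-1)^jP_ju$. Suppose $u^*\not\equiv u$.

If $P_3u=0$, Theorem 3 applies to $u,u^*$ with $L=4$. It gives $6>6$, which is false.

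If $e^u+e^{u^*}\ge1$, Theorem 3 applies with $L=2$ and $\mu\ge\frac12$. It gives $12\ge6(3-2\mu)>12$, which is false.

In both cases $u$ is therefore even, and $u\equiv0$ by (F1). ∎

## 3. The equality case

By the Gauss lemma, the metric of the collar has the form $ds^2+h_s$ with $h_0=h$. Let $R_N$ be its scalar curvature. Let $B_s=\frac12\partial_sh_s$, $\mathring B_s$, $H_s$ and $K_s$ be the second fundamental form, its trace-free part, the mean curvature and the Gauss curvature of the level sets of $s$. We omit the subscript at $s=0$.

The Riccati and Gauss equations give
$$-\partial_sH_s=|B_s|^2+\mathrm{Ric}_N(\partial_s,\partial_s)=\tfrac12R_N-K_s+\tfrac34H_s^2+\tfrac12|\mathring B_s|^2. \tag{12}$$
Let $W$ be the value of (12) at $s=0$. In both settings $\Sigma$ has constant mean curvature $H$ in $N$. By the second variation formula, stability therefore means that
$$Q(\varphi):=\int_\Sigma\bigl(|d\varphi|_h^2-W\varphi^2\bigr)\,dA\ge0\qquad\text{whenever }\int_\Sigma\varphi\,dA=0. \tag{13}$$

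**Lemma 5.** *In both settings there is a constant $C$ such that, near $\Sigma$,*
$$R_N\ge2\Lambda-Cs^2. \tag{14}$$
*In setting (L), condition (13) is the variational stability of [PD].*

*Proof.* In (R) there is nothing to prove. In (L), let $n$ be the future unit normal of $N$ and let $p$ be the second fundamental form of $N$.

The $s$-curves are spacetime geodesics, so $p(\partial_s,\partial_s)=0$. Along $\Sigma$ we have $\operatorname{tr}_hp=\langle\vec H,n\rangle=0$. Hence $\operatorname{tr}_Np=O(s)$. The constraint equation
$$R_N=2\,\mathrm{Ein}(n,n)+|p|^2-(\operatorname{tr}_Np)^2$$
and the energy condition now give (14).

Variational stability in [PD] is the inequality $\int_\Sigma\bigl(2|d\varphi|^2-(V+H^2)\varphi^2\bigr)dA\ge0$ for mean-zero $\varphi$. In the notation of that paper,
$$V=2\bigl|d\log|\theta_\ell|-s_\ell\bigr|^2-2K+2\,\mathrm{Ein}(n,n)-\tfrac12\theta_\ell\theta_k-\frac{\theta_k}{2\theta_\ell}|\mathring\chi_\ell|^2-\frac{\theta_\ell}{2\theta_k}|\mathring\chi_k|^2 .$$
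Choose $\ell=n+\nu$ and $k=n-\nu$. The null expansions are $\theta_\ell=-\theta_k=H$. The connection form is $s_\ell=p(\nu,\cdot)|_{T\Sigma}$. The trace-free null second fundamental forms are $p|_{T\Sigma}\pm\mathring B$. Therefore
$$V=2\,\mathrm{Ein}(n,n)+|p|^2-2K+\tfrac12H^2+|\mathring B|^2=2W-H^2 .$$
So the two stability inequalities coincide. ∎

The proof of Theorem 1 uses only the collar and (14). Rescale so that $|\Sigma|=4\pi$. Then (E) becomes
$$\tfrac34H^2+\Lambda=3. \tag{15}$$
By uniformization and Hersch's lemma, we may identify $\Sigma$ with $S^2$ so that
$$h=e^ug_0,\qquad\int_\Sigma x_i\,dA=0\quad(i=1,2,3).$$
The next lemma is Sun's reduction [Su], with one extra conclusion about $\partial_sR_N$.

**Lemma 6.** *Let $\Sigma$ be stable and satisfy (E). Then along $\Sigma$,*
$$\mathring B=0,\qquad R_N=2\Lambda,\qquad\partial_sR_N=0,\qquad K=3-2e^{-u}.$$
*Moreover $u$ solves (1), and*
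$$Q(\varphi)=\int_{S^2}\bigl(|d\varphi|_{g_0}^2-2\varphi^2\bigr)\,d\omega. \tag{16}$$

*Proof.* By (12) and (15), $W=3-K+Z$, where
$$Z=\tfrac12(R_N-2\Lambda)+\tfrac12|\mathring B|^2\ge0 .$$
By conformal invariance of the Dirichlet integral and Gauss–Bonnet,
$$\sum_{i=1}^3Q(x_i)=8\pi-\int_\Sigma W\,dA=-\int_\Sigma Z\,dA .$$
Each $Q(x_i)$ is nonnegative by (13). Hence $Z\equiv0$ and $Q(x_i)=0$ for each $i$.

The nonnegative function $R_N-2\Lambda+Cs^2$ now vanishes at $s=0$. So $\partial_sR_N=0$ there.

Each $x_i$ minimizes $Q$ among mean-zero functions. Therefore
$$\Delta_hx_i+Wx_i=(W-2e^{-u})x_i$$
is constant. Evaluating at a zero of $x_i$ shows that this constant is $0$. The $x_i$ have no common zero, so $3-K=W=2e^{-u}$. This gives (16). Comparing with $K=e^{-u}(1-\frac12\Delta u)$ gives (1). ∎

## 4. The third variation and the proof of Theorem 1

In the equality case, the third variation of area is determined by $h$ and $H$ alone.

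**Lemma 7.** *Under the hypotheses of Lemma 6, as $\|\varphi\|_{C^1}\to0$,*
$$|\Sigma_\varphi|-|\Sigma|-H\mathcal V(\varphi)=\frac12Q(\varphi)-\frac H6\int_{S^2}(3e^u-1)\,\varphi^3\,d\omega+O\bigl(\|\varphi\|_{C^1}^4\bigr). \tag{17}$$

*Proof.* Let $J(x,s)$ be the density of the area form of $h_s$ with respect to $dA$. Then $\partial_sJ=H_sJ$, and
$$|\Sigma_\varphi|=\int_\Sigma J(x,\varphi)\sqrt{1+|d\varphi|^2_{h_{\varphi(x)}}}\;dA,\qquad\mathcal V(\varphi)=\int_\Sigma\int_0^{\varphi(x)}J(x,s)\,ds\,dA .$$
Primes will denote $s$-derivatives at $s=0$.

Since $\mathring B=0$, we have $h'=Hh$, and also $J'=H$. Hence $Jh_s^{-1}=h^{-1}+O(s^2)$, and
$$|\Sigma_\varphi|=\int_\Sigma\Bigl(J(x,\varphi)+\tfrac12|d\varphi|_h^2\Bigr)dA+O\bigl(\|\varphi\|_{C^1}^4\bigr).$$
Furthermore,
$$J(x,\varphi)-1-H\int_0^\varphi J\,ds=\int_0^\varphi(H_s-H)J\,ds=\tfrac12H'\varphi^2+\tfrac16\bigl(H''+2HH'\bigr)\varphi^3+O(\varphi^4).$$
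Here $H'=-W=K-3$, so the quadratic terms add up to $\frac12Q(\varphi)$.

Because $H$ is constant, $h'=Hh$ is an infinitesimal homothety. Thus $K'=-HK$. Differentiating (12) and using $R_N'=0$ and $\mathring B=0$, we get
$$H''=-HK-\tfrac32HH' .$$
Consequently
$$H''+2HH'=-HK+\tfrac12H(K-3)=-\tfrac12H(K+3).$$
Finally $(K+3)\,dA=2(3e^u-1)\,d\omega$ by Lemma 6. This proves (17). ∎

**Proof of Theorem 1.** We keep the normalization $|\Sigma|=4\pi$.

*(b)⇒(a).* Fix $a\in\mathbb R^3$ and put $\psi(x)=a\cdot x$. At $(t,c)=(0,0)$, the function $\mathcal V(t\psi+c)$ has $c$-derivative $4\pi$ and $t$-derivative $\int_\Sigma\psi\,dA=0$. The implicit function theorem gives an admissible family
$$\varphi_t=t\psi+c(t),\qquad c(t)=O(t^2).$$
By (16), $\psi$ lies in the kernel of the bilinear form of $Q$. So $Q(\varphi_t)=Q(c(t))=O(t^4)$. Since $\int\psi^3d\omega=0$, formula (17) becomes
$$|\Sigma_{\varphi_t}|=|\Sigma|-\frac H2\,t^3\int_{S^2}(a\cdot x)^3e^u\,d\omega+O(t^4).$$
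The parameter $t$ takes both signs and $H\ne0$. So (b) forces the integral to vanish for every $a$.

Cubes of linear forms span the homogeneous cubic polynomials, hence $P_3(e^u)=0$. Applying $P_3$ to (1) gives $12P_3u=6P_3(e^u)=0$. By Corollary 4, $u\equiv0$, so $\Sigma$ is round.

*(c)⇒(a).* Since $K=3-2e^{-u}$, condition (c) says that $e^u\ge\frac12$. By Corollary 4, $u\equiv0$. This argument does not use $H\ne0$.

*(a)⇒(c)* is trivial.

*(a)⇒(b).* If $K=1$, then $u=0$ by Lemma 6. Let $\varphi_t=t\psi+O(t^2)$ be admissible. Then $\int\psi\,d\omega=0$, so $Q(\psi)\ge0$.

If $Q(\psi)>0$, then $|\Sigma_{\varphi_t}|\ge|\Sigma|$ for small $t$ by (17). If $Q(\psi)=0$, then $\psi$ is a linear function. In that case $Q(\varphi_t)=O(t^4)$ and $\int\varphi_t^3\,d\omega=O(t^4)$, so $|\Sigma_{\varphi_t}|=|\Sigma|+O(t^4)$. ∎

**Proof of Corollary 2.** In all three parts $\Lambda\le0$, so $H\ne0$. By Theorem 1, $\Sigma$ is a round sphere, say of radius $r$. By (E), $H^2=4r^{-2}-\frac43\Lambda$.

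Part 1 follows from mean-convexity and (F2). In part 2, the isoperimetric region $\Omega$ is a Euclidean ball by part 1, so (F3) applies. Part 3 follows from (F4). ∎

## 5. Constant-mode stability alone does not give rigidity

For $\Lambda=0$, a surface of constant mean curvature is *constant-mode stable* in the sense of [PD] if
$$\int_\Sigma\bigl(|\mathring B|^2+\mathrm{Ric}(\nu,\nu)\bigr)\,dA\le0 .$$
The following example shows that in this case the sign hypothesis of [PD, Theorem 2.4] cannot simply be dropped.

**Proposition 8.** *On a neighbourhood of the closed unit ball in $\mathbb R^3$ there is a smooth metric with $R\ge0$ such that the unit sphere is constant-mode stable, has $H=2$ and area $4\pi$, and encloses a ball that is not flat.*

*Proof.* For $j=1,\dots,k$ put $a_j=\tanh(j/2)\,e_3$ and
$$U_j(z)=\Bigl(\frac{1-|a_j|^2}{1-2a_j\cdot z+|a_j|^2|z|^2}\Bigr)^{1/2}.$$
These functions are harmonic near the closed ball. On the unit sphere, writing $x_3=\tanh y$, direct computation gives
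$$U_j+2\partial_rU_j=U_j^3,\qquad\int U_j^4\,d\omega=4\pi,\qquad U_j^2=\frac{\cosh y}{\cosh(y-j)} .$$
We have $e^{-|t|/2}\le(\cosh t)^{-1/2}\le\sqrt2\,e^{-|t|/2}$. Summing two geometric series shows that $\sum_jU_j\le8\max_jU_j$ on the sphere.

Let $F=c\sum_jU_j$, with $c>0$ chosen so that $\int F^4d\omega=4\pi$. Then $c^4\le1/k$. Take $k>512^2$, so that $c^2<1/512$. On the sphere,
$$F+2\partial_rF=c\sum_jU_j^3\ge\frac c{512}\Bigl(\sum_jU_j\Bigr)^3>F^3 .$$

By the Cauchy–Kovalevskaya theorem there is a harmonic function $G$ near the sphere with Cauchy data
$$G=0,\qquad2\partial_rG=F^3-F-2\partial_rF<0 .$$
Choose a smooth concave nondecreasing function $\eta$ with $\eta(t)=t$ for $t\le\delta$ and $\eta$ constant for $t\ge2\delta$. For small $\delta>0$, the function $\eta(G)$ extends smoothly by a constant to the rest of the ball.

The function $U=F+\eta(G)$ is positive near the closed ball, and $\Delta U=\eta''(G)|\nabla G|^2\le0$. So the metric $U^4g_{\mathrm{Eucl}}$ has $R=-8U^{-5}\Delta U\ge0$. Moreover $R=0$ near the sphere and $R>0$ somewhere inside.

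In this metric the unit sphere is umbilic and has area $\int F^4d\omega=4\pi$. Its mean curvature is $2U^{-3}(U+2\partial_rU)=2$. The Gauss equation gives $\mathrm{Ric}(\nu,\nu)=1-K$, whose integral is zero. Hence the sphere is constant-mode stable. ∎
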